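\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\dv}{\operatorname{div}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Algebraic limit cycles and rational maps]{Quadratic differential systems with algebraic limit cycles:\\ rational maps of arbitrary degree and nesting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eight families of quadratic systems with an algebraic limit cycle are known. The last one was found by Alberich-Carrami\~nana, Ferragut and Llibre by means of a quadratic Cremona map. We prove that no further family can be obtained by pulling back a known one by a real rational map, whatever its degree and whether or not it is invertible. Among the systems to which their Cremona map applies, we show that the known families contain every algebraic limit cycle whose curve is at most cubic in the distinguished variable. Finally, we prove that any two algebraic limit cycles of a quadratic system must be nested, with no restriction on the degree and also when they lie on the same irreducible curve.
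\end{abstract}

\maketitle

\section{Introduction}

By a \emph{quadratic system} we mean a system
\begin{equation}\label{e1}
\dot x=p(x,y),\qquad \dot y=q(x,y),
\end{equation}
with $p,q\in\R[x,y]$ coprime and of maximum degree two. We write $X=p\,\partial_x+q\,\partial_y$. A reduced curve $f=0$ is \emph{invariant} if $Xf=kf$ for a polynomial $k$, its \emph{cofactor}. A limit cycle lying on an irreducible invariant curve of degree $d$ is an \emph{algebraic limit cycle of degree $d$}.

The algebraic limit cycles of degree at most four are classified \cite{CLS4}. Christopher, Llibre and \'Swirszcz \cite{CLS} obtained families of degrees five and six by birational changes of variables. Alberich-Carrami\~nana, Ferragut and Llibre \cite{AFL} studied the action of a single quadratic Cremona map on the known families and found a second family of degree five. It is not known whether there are other examples of degree five or six, or any of higher degree \cite{LOZ}.

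The analysis of \cite{AFL} leaves room for Cremona maps of higher degree, whose quadratic factors may pass through systems that are not quadratic, and for non-invertible maps. We show that none of these gives anything new, for any value of the parameters (Theorem~\ref{T.A}). We then consider all the systems to which the map of \cite{AFL} applies, and classify their algebraic limit cycles on curves that are at most cubic in $y$ (Theorem~\ref{T.B}).

It is also conjectured that a quadratic system has at most one algebraic limit cycle; see \cite{LV} for results under hypotheses on the infinite singular points. Two limit cycles on \emph{different} irreducible curves can be neither non-nested, by Chavarriga, Garc\'ia and Sorolla \cite{CGS}, nor nested, by recent work of Cao and Llibre \cite{CL}. These results do not cover two ovals of the same curve. We exclude the non-nested configuration in this case too (Theorem~\ref{T.C}).

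The statement one would like to have is that the eight known families are the only ones. We do not prove this, and nested limit cycles on one irreducible curve also remain open.

Section \ref{S.known} describes the known families and their singular points. Section \ref{S.maps} bounds the degree of the pull-back of a foliation by a rational map. Section \ref{S.cof} contains two lemmas on cofactors. The main results are stated in section \ref{S.main} and proved in sections \ref{S.A}, \ref{S.B} and \ref{S.C}.

\section{The known families and their singular points}\label{S.known}

We use the following classical facts \cite{Co1,Co2}. A periodic orbit of a quadratic system is convex and surrounds exactly one singular point. This point has non-real eigenvalues, and we call it the \emph{focus}. At most three finite singular points have positive Jacobian determinant. A quadratic system with a real invariant affine line has at most one limit cycle.

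A system is \emph{known} if, up to an affine change of variables and a rescaling of time, it belongs to one of the eight families listed in \cite{AFL}: Qin, Yablonskii, Filipstov, Chavarriga, CLS, CLS5, AFL5 and CLS6. We need the equations of four of them. Qin's family is
\[
\dot x=-y(ax+by+c)-(x^2+y^2-1),\qquad \dot y=x(ax+by+c),
\]
with $a\ne0$, $c^2>a^2+b^2$ and $c^2+4(b+1)>0$. Its limit cycle is the unit circle. Filipstov's family is
\begin{align*}
\dot x&=6(1+a)x+2y-6(2+a)x^2+12xy,\\
\dot y&=15(1+a)y+3a(1+a)x^2-2(9+5a)xy+16y^2,
\end{align*}
with $0<a<3/13$. Chavarriga's family is
\[
\dot x=5x+6x^2+4(1+a)xy+ay^2,\qquad \dot y=x+2y+4xy+(2+3a)y^2,
\]
with $(17\sqrt{17}-71)/32<a<0$. The family CLS is
\[
\dot x=2(1+2x-2ax^2+6xy),\qquad \dot y=8-3a-14ax-2axy-8y^2,
\]
with $0<a<1/4$. Its limit cycle lies on $(xy+\frac12)^2+x-x^2+ax^3=0$.

Let $L$ be the line at infinity. At a singular point on $L$, let $r$ be the eigenvalue transversal to $L$ divided by the eigenvalue along $L$. A system has a real infinite singular point with $r=2$ exactly when it can be written as
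\begin{equation}\label{NF}
\begin{split}
\dot x&=a_{00}+a_{10}x+a_{01}y+a_{20}x^2+xy,\\
\dot y&=b_{00}+b_{10}x+b_{01}y+b_{20}x^2+b_{11}xy+2y^2 .
\end{split}
\end{equation}
The Cremona map (C2) of \cite{AFL}, \emph{centered} at $(x_*,y_*)$, is $x=x_*+1/\xi$, $y=y_*+\eta/\xi^2$. After translating the center to the origin and rescaling time, it takes \eqref{NF} to
\begin{equation}\label{C2}
\begin{split}
\dot\xi&=a_{20}\xi+\eta+a_{10}\xi^2+a_{01}\xi\eta+a_{00}\xi^3,\\
\dot\eta&=-b_{20}\xi+(2a_{20}-b_{11})\eta-b_{10}\xi^2+(2a_{10}-b_{01})\xi\eta+2a_{01}\eta^2+2a_{00}\xi^2\eta-b_{00}\xi^3 .
\end{split}
\end{equation}
This system is quadratic if the center is a singular point. Otherwise it defines a foliation of degree three.

\begin{proposition}[\cite{CLS4,CLS,AFL}]\label{P.known}
\textup{(a)} A quadratic system with an algebraic limit cycle of degree at most four is known.

\textup{(b)} The map \textup{(C2)} takes each Yablonskii system to a Qin system. The transforms of \textup{CLS} centered at its three finite singular points other than the focus are \textup{CLS5}, \textup{AFL5} and \textup{CLS6}.
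\end{proposition}

A \emph{dicritical node of type $(i,j)$}, with $i\le j$ coprime positive integers, is a singular point at which the foliation is locally given by $is\,\partial_s+jt\,\partial_t$.

\begin{lemma}\label{L.nodes}
In the four families displayed above, every singular point in $\CP^2$ has a non-nilpotent linear part. Moreover:
\begin{enumerate}
\item[(a)] A Filipstov, Chavarriga or \textup{CLS} system has at most three dicritical nodes. One is an infinite point with $r=4$, $3$ or $2$ respectively, one has type $(2,5)$, and the third, if any, has $ij\ge14$.
\item[(b)] A \textup{CLS} system has no real invariant affine line and no real invariant parabola $x=g(y)$.
\item[(c)] The circle is the only irreducible invariant affine curve of a Qin system. Such a system has at most one dicritical node. If this node has $ij\le3$, then it is finite of type $(1,3)$, or infinite with $r\in\{2,3\}$.
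\end{enumerate}
\end{lemma}

\begin{proof}
(a) For Filipstov's system the infinite points have $r=4$ and $r=-\frac32\pm3/\sqrt{36-32a^2}<0$, and the origin has type $(2,5)$. Put $B=1+a$. The two finite singular points other than the origin and the focus are given by
\[
12Bx^2-2(B-1)x-3B=0,\qquad y=\frac{3x\,((B+1)x-B)}{1+6x}.
\]
Their eigenvalues are $k$ and $\dv X-k$, where $k=30B-24(B+1)x+48y$. The two values of $\sigma=k/(\dv X-k)$ are the roots of
\[
\sigma^2-2\sigma=\frac{12B(11B-2)}{37B^2-2B+1}=3+\frac{3(7B+1)(B-1)}{37B^2-2B+1}.
\]
This number lies in $(3,8)$. So one point is a saddle and the other has $3<\sigma<4$, which forces $ij\ge14$ if it is dicritical.

For Chavarriga's system the infinite points have $r=3$, $-(2-3a)/(2-a)$ and $-(2+a)/(2-a)$. The origin has type $(2,5)$. The point $x=y=-1/(2+a)$ has eigenvalues $-1$ and $-2(4+a)/(2+a)$, whose quotient lies in $(4,5)$. These two points and the focus have positive determinant, so the remaining finite point is a saddle.

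For CLS the infinite points have $r=2$, $2/5$ and $-7/5$. For $\alpha=\pm\sqrt{16-a}$ the point $(-1/(\alpha+4),(\alpha-2)/2)$ is singular, with eigenvalues $-4\alpha$ and $8(6-\alpha)$. This gives a saddle, and a node with quotient $2+12/|\alpha|\in(5,6)$. For $\beta=\pm\sqrt{4-7a}$ the point $(1/(\beta+2),-(3\beta+8)/14)$ is singular, with determinant $-32\beta(\beta+12)/7$. This gives a saddle and the focus.

(b) The invariant quartic is smooth in the affine plane. A real invariant line or parabola meets it there only at singular points other than the focus. It does so transversally, since these points are saddles or a node with non-integer quotient. So there are at most three affine intersections.

Horizontal and vertical lines are not invariant, and any other line has four affine intersections with the quartic. An invariant parabola $x=g(y)$ meets $L$ only at the node of type $(1,2)$. There both curves have the form $t=\mathrm{const}\cdot s^2$, so their contact is two. This leaves six affine intersections.

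(c) Put $\ell=ax+by+c$, $B=b+1$ and $D=a^2+B^2$. At the circular points at infinity $r=(a\pm bi)/(2(a\pm Bi))$ is not real. At the two conjugate points where $\ell=0$ meets the circle, the eigenvalues are $-2x$ and $bx-ay$. The second is purely imaginary and nonzero, while $\operatorname{Re}x=-ac/(a^2+b^2)\neq0$, so their quotient is not real either.

Thus each of these four points has just two separatrices. Another invariant affine curve can meet the circle only at the last two points, transversally. By B\'ezout's theorem it would be the line $\ell=0$, which is not invariant because $a\ne0$.

The real infinite point has a nonzero eigenvalue along $L$, and $r=B/D$. The real finite points are simple. They satisfy $x=0$, $By^2+cy=1$, and have determinant $(1-y^2)(1+By^2)/y^2$. If $B>0$, the one outside the circle is a saddle. Hence there is at most one dicritical node.

A finite node of type $(1,1)$ lies on an invariant line. So does a finite node of type $(1,2)$, because the resonant term $s^2\partial_t$ must be absent in linear eigencoordinates. It remains to exclude a dicritical infinite point with $D=jB$, $j\in\{1,2,3\}$. With $m=ax+By$ we have
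\begin{align*}
a\dot m&=((B-D)m-Dc)\,y+R(m),\qquad R(m)=(B-1)m^2+Bcm+a^2,\\
a\dot y&=By^2-((B+1)m+Bc)\,y+m^2+cm .
\end{align*}
Dicriticality gives an invariant curve $m=m_0+m_1/y+m_2/y^2+\cdots$. Compare the terms of orders $y$, $1$ and $1/y$.

For $j=1$ we get $c=0$, which is false. For $j=2$ we get $m_0=-2c$ and $R(m_0)=0$. For $j=3$ we get $m_0=-3c/2$, $Bm_1=R(m_0)$ and $c(3-B)m_1=0$. Since $B(3-B)=a^2\ne0$, again $R(m_0)=0$. In the last two cases the line $m=m_0$ would be invariant, which is impossible.
\end{proof}

\section{Transforming foliations by rational maps}\label{S.maps}

The degree of the transform of a foliation by a quadratic Cremona map is computed in \cite{AFL}; see also \cite{CD}. For arbitrary rational maps we use an inequality instead. We refer to \cite{Br} for the canonical class $K_\F$ of a foliation and for the reduction of singularities. The first step of the proof below is a standard property of reduced singularities.

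\begin{proposition}\label{P.ineq}
Let $\G$ be a foliation of degree two on $\CP^2$ whose singular points have non-nilpotent linear parts, and let $(i_l,j_l)$ be the types of its dicritical nodes. Let $\Phi:\CP^2\dashrightarrow\CP^2$ be a dominant rational map of topological degree $\delta$, given by coprime forms of degree $n$. Then there are integers $m_l\ge0$ such that
\begin{equation}\label{ineq}
\deg\Phi^*\G-1\ \ge\ n-\sum_l m_l,\qquad \sum_l i_lj_l\,m_l^2\ \le\ n^2-\delta .
\end{equation}
If the $l$-th node has type $(1,j)$ and lies on an invariant line tangent to the curves $t=\mathrm{const}\cdot s^j$, then $jm_l\le n$.
\end{proposition}

\begin{proof}
Let $\pi:S\to\CP^2$ be the minimal reduction of singularities of $\G$, and $\widetilde\G=\pi^*\G$. All its centers are non-nilpotent. Exactly one center over each dicritical node is radial, namely the last one, and no other center is radial. Let $E_l$ be its exceptional curve and $H$ the class of a line. Then $K_{\widetilde\G}=H-\sum E_l$.

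Put $\Psi=\pi^{-1}\circ\Phi$, and let $\mathcal D$ be the class of the image under $\Psi$ of a general line. It is nef, and $\mathcal D\cdot H=n$. Define $m_l=\mathcal D\cdot E_l$.

Let $v$ be a local generator of $\widetilde\G$. We claim that the meromorphic vector field $\Psi^*v$ does not vanish along any curve. Suppose that $\Psi^*v=\theta w$ near a general point of a curve $\theta=0$, with $w$ holomorphic. Then $(vh)\circ\Psi=\theta\,w(h\circ\Psi)$ for every germ $h$. If the image point is regular, we can take $vh=1$, a contradiction.

Otherwise the curve is contracted to a reduced singular point. There we have formal coordinates $h_1,h_2$ with $vh_i=(\lambda_i+\cdots)h_i$. Let $\nu_i>0$ be the order of $h_i\circ\Psi$ along the curve. Comparing leading terms gives $\lambda_i=\nu_i\,w(\theta)|_{\theta=0}$. So both eigenvalues vanish, or their quotient is a positive rational number. This is impossible at a reduced point, and the claim follows.

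Therefore $d\Psi$ maps the tangent bundle of $\Phi^*\G$ holomorphically to $\Psi^*T_{\widetilde\G}$, away from finitely many points. Taking degrees on a general line gives $\deg\Phi^*\G-1\ge K_{\widetilde\G}\cdot\mathcal D$. This is the first inequality.

On a surface resolving $\Psi$, let $H'$ be the class of a line of the source. Then $H'\cdot\Psi^*\mathcal D=\mathcal D^2$ and $(\Psi^*\mathcal D)^2=\delta\mathcal D^2$. The Hodge index theorem gives $\mathcal D^2\ge\delta$.

Now $\mathcal D^2=n^2-\sum d_P^2$, where $d_P$ is the multiplicity of $\mathcal D$ at the center $P$. Since $\mathcal D$ is nef, the $d_P$ satisfy the proximity inequalities. Hence over the $l$-th node $d_P\ge m_le_P$, where $(e_P)$ is the multiplicity sequence of $t^{i_l}=s^{j_l}$. As $\sum e_P^2=i_lj_l$, the second inequality follows.

In the last assertion the line passes through the $j$ centers over the node, and its strict transform meets $\mathcal D$ non-negatively.
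\end{proof}

\section{Cofactors and limit cycles}\label{S.cof}

In this section $X$ is a real polynomial vector field of any degree, $f=0$ is a reduced real invariant curve with cofactor $k$, and
\[
u=k-\dv X .
\]
The first lemma is well known; compare \cite{CGG}.

\begin{lemma}\label{L.local}
At a singular point with eigenvalues $\lambda,\mu$, the value of $k$ is a combination of $\lambda$ and $\mu$ with non-negative integer coefficients. If the point is non-nilpotent and the quotient of the eigenvalues is not a positive rational number, then $ku\in\{0,-\lambda\mu\}$ there. In particular, a real singular point at which $ku<0$ has positive determinant.
\end{lemma}

\begin{proof}
The lowest order form of $f$ at the point is an eigenvector of the linear part of $X$, and its eigenvalue is the value of $k$. This gives the first assertion. Under the second hypothesis there are exactly two formal separatrices, smooth and transversal. So $k\in\{0,\lambda,\mu,\lambda+\mu\}$. If the determinant of a real point is not positive, the point is either of this kind or has $\lambda=\mu=0$. In both cases $ku\ge0$.
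\end{proof}

Powers of $f$ are commonly used as Dulac functions to exclude periodic orbits outside $f=0$; see for instance \cite{GG}. We use all the integrable powers at once, inside a limit cycle that lies on the curve.

\begin{lemma}\label{L.sign}
Assume that the zero set of each irreducible factor of $f$ contains a limit cycle. Let $\gamma\subset\{f=0\}$ be a limit cycle whose interior $\Delta$ contains exactly one singular point, and let this point have non-real eigenvalues. Then $k\not\equiv0$ and $u\not\equiv0$. Moreover, for every $c>0$ and every smooth $w>0$ on $\overline\Delta$, the function $u-ck-X(\log w)$ takes both signs in $\Delta$.
\end{lemma}

\begin{proof}
The curve is smooth in $\overline\Delta$ except possibly at the singular point. If it passes through that point, it consists there of the two conjugate separatrices, and $f$ has a definite quadratic part. Hence the measure $w|f|^{c-1}dx\,dy$ is finite on $\Delta$.

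The divergence of $X$ with respect to this measure is $-(u-ck-X(\log w))$. As $\Delta$ is invariant, this function either takes both signs or vanishes identically. In the second case the measure is invariant. This is impossible, because in one direction of time the flow maps an inner collar of $\gamma$ strictly into itself.

If $k\equiv0$, then $f$ is a first integral. If $u\equiv0$, then $(q\,dx-p\,dy)/f$ is closed. The factors $f_i$ of $f$ are absolutely irreducible, so this form equals $\sum\lambda_i\,df_i/f_i+dR$, with $\lambda_i$ real and $R$ a real polynomial. Say that $\gamma\subset\{f_1=0\}$, and put $W=R+\sum_{i>1}\lambda_i\log|f_i|$. Then $f_1e^{W/\lambda_1}$, or $W$ if $\lambda_1=0$, is a first integral. In all cases we obtain a nonconstant analytic first integral near $\gamma$, a contradiction.
\end{proof}

\section{Main results on limit cycles}\label{S.main}

We write $\F_X$ for the foliation of $\CP^2$ defined by a system $X$.

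\begin{theorem}\label{T.A}
Let $X$ be a known system and let $Y$ be any quadratic system. Let $\Phi$ be a dominant real rational map of the plane, of any degree, such that $\Phi^*\F_X=\F_Y$. Then $\Phi$ is birational, and if $Y$ has an algebraic limit cycle, then $Y$ is known.
\end{theorem}

Thus AFL5 is the last family that can be obtained in this way, and no algebraic limit cycle of degree greater than six is the pull-back of a known one.

The next result does not start from a known system. The systems \eqref{NF} are those satisfying the hypotheses $a_{02}=0$, $b_{02}=2a_{11}$ of \cite{AFL}, with $a_{11}\neq0$.

\begin{theorem}\label{T.B}
If a system \eqref{NF} has a limit cycle on an irreducible invariant curve of degree at most three in $y$, then it is known.
\end{theorem}

The degree in $x$ is not restricted. In suitable coordinates the families Yablonskii, CLS, CLS5, AFL5 and CLS6 satisfy this hypothesis.

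\begin{theorem}\label{T.C}
A quadratic system cannot have two non-nested algebraic limit cycles.
\end{theorem}

Cao and Llibre \cite{CL} proved that two nested limit cycles of a quadratic system cannot lie on distinct irreducible invariant curves. Combining this with Theorem \ref{T.C} gives the following.

\begin{corollary}
All the algebraic limit cycles of a quadratic system surround the same focus and lie on the same irreducible curve.
\end{corollary}

\section{Proof of Theorem \ref{T.A}}\label{S.A}

By Proposition \ref{P.known}(b) we may assume that $X$ belongs to one of the four families of Lemma \ref{L.nodes}. We apply Proposition \ref{P.ineq} to $\G=\F_X$. Since $\deg\F_Y\le2$, we have $n\le1+\sum m_l$.

\subsection{The degree of the map}
Suppose first that $X$ is not a Qin system. Number the nodes as in Lemma \ref{L.nodes}(a), with $m_3=0$ if there are only two, and put $M=m_2+m_3$. By \eqref{ineq},
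\[
10m_2^2+14m_3^2<(m_1+M+1)^2-2m_1^2\le2(M+1)^2 .
\]
If $M=1$, the left side is at least $10>8$. If $M\ge2$, it is at least $\frac{35}6M^2>2(M+1)^2$. So $M=0$. The first node gives $rm_1\le n$, and therefore $n\le 1+n/r$. Hence either $n=1$, or $X$ is CLS, $n=2$ and $m_1=1$.

Suppose now that $X$ is a Qin system and $n\ge2$. Then there is a dicritical node, and $n-1\le m_1$, $ijm_1^2<n^2$. So $m_1=n-1$ and $ij\le3$. By Lemma \ref{L.nodes}(c) the node is finite of type $(1,3)$, or infinite with $r\in\{2,3\}$. In the infinite case $r(n-1)\le n$, so $r=n=2$. In the finite case $n=2$ and $\delta=1$.

In all these cases, and also when $n=1$, we have $n-\sum m_l=1$. Thus $\deg\F_Y=2$, and the line at infinity $L_Y$ of $Y$ is invariant.

The finite case cannot occur. There $\Phi^{-1}$ is a quadratic Cremona map whose base points are the three centers over the node. So $\Phi$ contracts a single line. This line corresponds to $E_1$, and so it is not invariant. Every other line is mapped onto a curve through the node. The image of $L_Y$ would be an invariant curve of $X$ through the node, contrary to Lemma \ref{L.nodes}(c).

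If $n=1$, then $\Phi$ is a projectivity and $\Phi(L_Y)$ is a real invariant line of $X$. It misses the limit cycle of $X$. So $Y$ has an algebraic limit cycle of degree two or four, and it is known by Proposition \ref{P.known}(a).

\subsection{Maps of degree two}
We are left with the case where $X$ is a Qin or CLS system, written as \eqref{NF}, with $n=2$ and $m_1=1$. By Lemma \ref{L.nodes}, in these coordinates
\begin{equation}\label{nograph}
\text{$X$ has no real invariant curve $x=\mathrm{const}$ or $y=g(x)$ with $\deg g\le2$.}
\end{equation}

The class $\mathcal D$ has multiplicity one at both centers over the node. So it has degree one on the pencil $\langle1,x\rangle$ and degree two on the linear system $\langle1,x,x^2,y\rangle$. Hence $\Phi$ is given by
\[
x=\ell_1/\ell_2,\qquad y=h/\ell_2^2,
\]
with independent real linear forms $\ell_1,\ell_2$ and a real quadratic form $h$. Complete $\ell_1,\ell_2$ to a basis with a form $\ell_3$, and write $h=\alpha\ell_3^2+\ell\,\ell_3+h_0$, where $\ell$ and $h_0$ are forms in $\ell_1,\ell_2$. There are three cases.

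(i) $\alpha\ne0$. In a suitable affine chart $x=s$ and $y=g(s)+\alpha t^2$, with $\deg g\le2$. Then $\F_Y$ is defined by the vector field with components $2\alpha t\,(p\circ\Phi)$ and $(q-g'p)\circ\Phi$. They are coprime by \eqref{nograph}, and the first has degree four. So $\deg\F_Y\ge3$, a contradiction.

(ii) $\alpha=0$ and $\ell$ is proportional to $\ell_2$. In a suitable chart $x=s$ and $y=t+cs^2$, with $c\neq0$ because $n=2$. The transformed vector field is cubic, with highest part $cs^3\partial_s+(2cs^2t+c's^3)\partial_t$ for some $c'$. This part is not radial, so $\deg\F_Y=3$, again a contradiction.

(iii) $\alpha=0$ and $\ell$ is proportional to $\ell_1-x_*\ell_2$. In a suitable chart $\Phi$ is the map (C2) centered at a real point $(x_*,y_*)$. In particular it is birational. The center is a singular point of $X$, since $\deg\F_Y=2$. The line $\xi=0$ is not invariant for \eqref{C2}, and by \eqref{nograph} no other real affine line is. So $L_Y$ is the line at infinity of the chart, and $Y$ is affinely equivalent to \eqref{C2} up to a rescaling of time.

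It remains to identify $Y$ in case (iii). Let $X$ be CLS. If the center is not the focus, then $Y$ is known by Proposition \ref{P.known}(b). If it is the focus, the finite singular points of \eqref{C2} are the images of two saddles and a node, together with the origin. The eigenvalues at the origin have discriminant $(a_{20}-b_{11})^2-4b_{20}$. This is also the discriminant of the equation of the other two infinite singular points of $X$, so it is positive. Thus $Y$ has no focus and no limit cycle.

Let $X$ be a Qin system. If the center is not the focus, the line $x=x_*$ misses the circle, because $p$ vanishes only once on this line. The circle then becomes an algebraic limit cycle of degree four, and $Y$ is known. If the center is the focus, the line $x=x_*$ cuts the circle into two arcs whose images are unbounded. By Lemma \ref{L.nodes}(c), $Y$ has no other invariant algebraic curve, so it has no algebraic limit cycle. \qed

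\section{Proof of Theorem \ref{T.B}}\label{S.B}

\subsection{A Li\'enard system}
Passing to a Li\'enard equation is a classical device for quadratic systems \cite{Co2}. The use of the Puiseux roots of an invariant curve of such an equation is as in \cite{De}.

After translating $x$, write \eqref{NF} as
\[
\dot x=A(x)+xy,\qquad \dot y=C(x)+E(x)y+2y^2 .
\]
The limit cycle $\gamma$ does not meet $x=0$, because $\dot x=A_0:=A(0)$ is constant on this line. Put
\[
\xi=1/x,\quad \eta=y/x^2,\quad \alpha=\xi^2A(1/\xi),\quad \beta=2\alpha-\xi E(1/\xi),\quad z=-\eta-\xi\alpha .
\]
In the time $d\tau=x\,dt$ we obtain
\begin{equation}\label{Lie}
\dot\xi=z,\qquad \dot z=-\varphi(\xi)z-g(\xi),
\end{equation}
where $\varphi=(\xi\alpha)'+\beta$ and $g=\xi\alpha\beta+\xi^3C(1/\xi)$. In particular $g(0)=0$, and
\begin{equation}\label{lead}
\varphi=5A_0\xi^2+\varphi_1\xi+\varphi_0,\qquad g=2A_0^2\xi^5+A_0\varphi_1\xi^4+\cdots .
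\end{equation}
The singular points of \eqref{Lie} correspond to the roots of $g$, and their determinant is $g'$. Let $J$ be the closed interval over which $\gamma$ lies. It contains a single root of $g$, the focus, and $0\notin J$.

Let $f=0$ be the curve, $n\le3$ its degree in $y$, and $N$ its weighted degree when $x$ and $y$ have weights $1$ and $2$. The polynomial $F(\xi,z)=\xi^Nf(1/\xi,\eta/\xi^2)$ defines an irreducible invariant curve of \eqref{Lie}. Comparing highest powers of $z$ shows that $F$ may be taken monic in $z$, and that its cofactor $\kappa$ depends only on $\xi$. The roots $z_j(\xi)$ of $F$ satisfy $z_jz_j'+\varphi z_j+g=0$, and
\begin{equation}\label{trace}
\kappa=\sum_j\frac g{z_j}=-\sum_j(z_j'+\varphi).
\end{equation}
Here $u=\kappa+\varphi$. Lemma \ref{L.sign} with $w=1$, together with the limits $c\to0$ and $c\to\infty$, gives:
\begin{equation}\label{star}
\text{$\kappa$ and all the polynomials $u-c\kappa$, $c\ge0$, are nonzero and have a root in $J$.}
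\end{equation}

Suppose that $A_0=0$. Then $\deg\varphi\le1$ and $\deg g\le3$, so $z_j=O(\xi^2)$ at infinity. Thus $\kappa$ and $u$ have degree at most one. By \eqref{star}, $\kappa u<0$ outside $J$. By Lemma \ref{L.local}, $g'>0$ at every real root of $g$. This is impossible, as $g$ has at least two real roots. So $A_0\ne0$, and by rescaling $x$ we take $A_0=1$.

At infinity each root satisfies $z_j\sim-\xi^3$ or $z_j\sim-\frac23\xi^3$. In the first case $xy\to0$ as $x\to0$. The equation $dy/dx=q/p$ then shows that $y$ is bounded, hence holomorphic at $x=0$.

In the second case $y\sim-1/(3x)$. There is at most one such root. Indeed, the difference $\rho$ of two of them would satisfy $\rho'/\rho=g/(z_iz_j)\sim9/(2\xi)$, while $\rho=o(\xi^3)$. So this root, if present, is real and unramified. If $\varepsilon\in\{0,1\}$ is the number of roots of the second kind, the coefficient of $y^n$ in $f$ is a constant times $x^\varepsilon$. Therefore
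\[
N=2n+\varepsilon\le7,\qquad \kappa=-N\xi^2+\cdots,\qquad u=-(N-5)\xi^2+\cdots .
\]

For a root $P$ of $g$, let $m_P$ be the multiplicity of $F=0$ at $(P,0)$. The vertical direction is not an eigendirection, so $m_P$ is the number of roots $z_j$ vanishing at $P$, and these are $O(\xi-P)$.

Each real root $P\notin J$ gives a quadratic system, birationally equivalent to ours, with an algebraic limit cycle of degree $N-m_P$. For $P=0$ it is our system. For $P\ne0$ it is the transform \eqref{C2} centered at the corresponding singular point. If $N-m_P\le4$, we conclude by Proposition \ref{P.known}(a) and Theorem \ref{T.A}. So we assume that
\begin{equation}\label{mult}
m_P\le N-5\quad\text{for all real roots $P\notin J$,}
\end{equation}
and we derive a contradiction. Taking $P=0$ shows that $N\ge5$. Since $\deg g=5$, there are at least two real roots outside $J$, counted with multiplicity. In particular the non-real roots of $g$ are simple.

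\subsection{Weighted degrees five and six}
If $N=5$, then by \eqref{trace} and \eqref{mult} $\kappa/g$ is regular at the real roots outside $J$. So both roots of $\kappa$ lie outside $J$, contrary to \eqref{star}.

For $N\ge6$ consider $T=\kappa u/g$. Its residues $\tau_P$ add up to $N(N-5)/2$. They have the following properties.
\begin{itemize}
\item If $m_P=0$, then $T$ is regular at $P$.
\item If $m_P=1$ and $z_1(P)=0$, then \eqref{trace} gives $\kappa=g/z_1+O(g)$ and $u=-z_1'+O(g)$. So $T+z_1'/z_1$ is regular at $P$, and $\tau_P=-\operatorname{ord}_Pz_1$.
\item At the focus, $\tau_P\in\{0,-1\}$ by Lemma \ref{L.local}.
\item At a non-real root, $\tau_P\le0$. By Lemma \ref{L.local} we only need to consider eigenvalues $i\nu,j\nu$ with $i,j$ positive integers. Then $\kappa(P)/\nu\ge0$ and $u(P)/\nu$ are real, and so is $\tau_P$. If $\tau_P>0$, then $c=u(P)/\kappa(P)>0$. The polynomial $u-c\kappa$ vanishes at $P$ and $\overline P$, contrary to \eqref{star}.
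\end{itemize}
If $N=6$, these cases cover all the roots, and no residue is positive. But their sum is $3$, a contradiction.

\subsection{Weighted degree seven}
Now $n=3$ and $\varepsilon=1$. The normalization of $F=0$ has at least two real components, one given by $\gamma$ and one containing the branch of the second kind. So its genus is at least one.

The form $d\xi/z$ has simple zeros at the three points over $\xi=\infty$, and no other zeros. It has a pole on each branch through a singular point of \eqref{Lie}. Hence the total order of its poles is at most three.

A branch with ramification index $e$, on which $z$ has order $o\ge1$ in $\xi-P$, gives a pole of order $e(o-1)+1\ge o$. On the other hand, $\kappa/g=\sum1/z_j$ has at least three poles counted with order, and its pole at $P$ has order at most the largest $o$ over $P$. All these inequalities must be equalities. Thus $H=g/\kappa$ is a cubic polynomial, the curve has exactly one branch at each root of $H$, and it contains no other singular point of \eqref{Lie}. In particular the focus is a root of $\kappa$.

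We have $T=u/H$. The residues of $T$ add up to $7$, and those of $\kappa/H$ add up to $49/2$. At a smooth branch, $-\tau_P$ is the multiplicity of $P$ as a root of $H$.

Consider a singular branch, at a root $P$. This point is not nilpotent. Otherwise it would be real and $\kappa(P)=u(P)=0$, so that $u-\frac27\kappa$, of degree at most one, would violate \eqref{star}. Hence $P$ is a dicritical node of type $(i,j)$ with $i\ge2$. If the eigenvalues are $i\nu$ and $j\nu$, then $\kappa(P)=ij\nu$. So $\kappa/H$ has residue $ij$, and $\tau_P=ij-i-j>0$. Therefore $P$ is real, and $i=2$ by \eqref{mult}.

There is at least one such cusp, as $\sum\tau_P>0$. There are at most two, because $g'>0$ at the cusps and at the focus, and a quintic has at most three such roots.

Suppose there are two, of types $(2,j_1)$ and $(2,j_2)$. Then $(j_1-2)+(j_2-2)-1=7$. The residue of $\kappa/H$ at the third root of $H$ is $49/2-2(j_1+j_2)=1/2$. So $g'=\kappa H'>0$ there. This is a fourth real root with $g'>0$, a contradiction.

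So there is one cusp, with $\tau_P=9$ and $j=11$. Translate it to $\xi=0$, which preserves the form \eqref{lead}. Write $H=\xi h$, with $h=-\frac27\xi^2+h_1\xi+h_0$ and $h_0\ne0$. The residues give $u=9h-\xi h'$ and $\kappa(0)=22h_0$.

Let $\kappa_1$ be the coefficient of $\xi$ in $\kappa$. By \eqref{lead}, the coefficient of $\xi^4$ in $g=\xi\kappa h$ equals that of $\xi$ in $\varphi=u-\kappa$. That is, $-7h_1-\frac27\kappa_1=8h_1-\kappa_1$. Hence
\[
\kappa=-7\xi^2+21h_1\xi+22h_0,\qquad \varphi=5\xi^2-13h_1\xi-13h_0 .
\]

For $F=z^3+F_1z^2+F_2z+F_3$, invariance means
\[
F_1'=\kappa+3\varphi,\quad F_2'=(\kappa+2\varphi)F_1+3g,\quad F_3'=uF_2+2gF_1,\quad F_3=-\xi hF_2 .
\]
The first equation gives $F_1=c_0-17h_0\xi-9h_1\xi^2+\frac83\xi^3$ for some $c_0$. The last two give $10F_2+\xi F_2'=-2\xi\kappa F_1$. We compute the coefficients $b_2,b_3$ of $\xi^2,\xi^3$ in $F_2$ from the second equation and from this relation:
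\begin{align*}
2b_2&=134h_0^2-5h_1c_0, & 12b_2&=748h_0^2-42h_1c_0,\\
3b_3&=3c_0+250h_0h_1, & 13b_3&=14c_0+1110h_0h_1 .
\end{align*}
Thus $3h_1c_0=-14h_0^2$ and $3c_0=-80h_0h_1$. It follows that $h_1\neq0$ and $h_0=\frac{40}7h_1^2$.

With $s=\xi/h_1$ we have
\[
\kappa=h_1^2\Bigl(-7s^2+21s+\frac{880}7\Bigr),\qquad 49h=2\kappa+h_1^2\Bigl(7s+\frac{200}7\Bigr).
\]
Both roots of $\kappa$ satisfy $s>-4$, so $h>0$ at them. At these roots also $\xi\kappa'=-7\xi^2-22h_0<0$. Hence $g'=\xi\kappa'h<0$, and both are saddles. But one of them is the focus. This contradiction completes the proof. \qed

\section{Proof of Theorem \ref{T.C}}\label{S.C}

Suppose that $\gamma_1,\gamma_2$ are non-nested algebraic limit cycles. Then there is no real invariant affine line. Let $f$ be the product of the one or two irreducible polynomials vanishing on the cycles, and let $d$ be its degree. A line through both interiors shows that $d\ge4$. The functions $k$ and $u$ are affine, and we write $k_x,k_y,u_x,u_y$ for their constant derivatives.

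Let $p_2,q_2$ be the quadratic parts of $p,q$. Choose \emph{any} real direction on which $xq_2-yp_2$ vanishes, and make it vertical. Then $p=A(x)+B(x)y$ with $\deg B\le1$, and $B\not\equiv0$ because there are periodic orbits. If $B(x_*)=0$, then $p$ is a nonzero constant on $x=x_*$. So this line contains no singular point and meets neither cycle.

Let $J_i$ be the closed interval over which $\gamma_i$ lies. A vertical line over $J_i$ contains exactly one zero of $p$, and this zero lies in the closed disk bounded by $\gamma_i$. Hence $J_1\cap J_2=\emptyset$, and no singular point other than the two foci lies over $J_1\cup J_2$.

The finite singular points correspond to the roots of $g(x)=B^2\,q(x,-A/B)$ at which $B\ne0$. Their determinant is $-g'/B$. In particular $p$ is not affine. Otherwise $B$ would be constant and $g$ would be a quadratic polynomial whose two roots, the foci, have determinants of opposite signs.

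\subsection{A pencil of quadratic polynomials}
For an affine function $\ell$ put $\hat\ell(x)=B\,\ell(x,0)-\ell_yA$. This polynomial has degree at most two, and
\[
B\ell=\hat\ell+\ell_y\,p .
\]
If $\hat\ell\equiv0$ and $\ell\not\equiv0$, then $p$ is affine or $B=0$ is an invariant line. Both are excluded, so $\hat k$ and $\hat u$ are nonzero by Lemma \ref{L.sign}.

Apply that lemma to each cycle with $w=\exp\bigl((u_y-ck_y)\int dx/B\bigr)$. Then
\[
u-ck-X(\log w)=(\hat u-c\hat k)/B .
\]
So for every $c>0$ the polynomial $\hat u-c\hat k$ changes sign in $J_1$ and in $J_2$. By passing to the limit, $\hat u$ and $\hat k$ also have a root in each interval. All these polynomials therefore have degree exactly two and no other roots. Consequently
\begin{equation}\label{neg}
\hat k\hat u<0\ \text{ outside } J_1\cup J_2,\quad\text{and $\hat k,\hat u$ have degree two and leading coefficients of opposite signs.}
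\end{equation}

\subsection{The finite singular points}
By \eqref{neg} and Lemma \ref{L.local}, every real finite singular point has positive determinant. Two consecutive roots of $g$ in an interval where $B\ne0$ cannot both have this property. So $B$ has a root, which separates the foci.

After an affine change that preserves the vertical direction, we may assume that
\[
p=xy+A(x),\qquad \deg A\le1,\qquad A(0)\ne0,\qquad q_2=b_{20}x^2+b_{11}xy+ey^2 .
\]
The only positive root of $g$ is a focus, and $g'<0$ there. Hence $g(0)=eA(0)^2\ge0$, that is, $e\ge0$.

Now $\hat\ell(0)=-\ell_yA(0)$, and the coefficient of $x^2$ in $\hat\ell$ is $\ell_x$. So \eqref{neg} gives
\begin{equation}\label{two}
k_yu_y<0,\qquad k_xu_x<0 .
\end{equation}

\subsection{The infinite singular points}
Let $f_d$ be the highest homogeneous part of $f$. It satisfies
\begin{equation}\label{top}
xy\,\partial_xf_d+q_2\,\partial_yf_d=(k_xx+k_yy)f_d .
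\end{equation}
Let $m$ be the multiplicity of the factor $x$ in $f_d$. The terms of lowest order in $x$ give
\[
k_y=m+(d-m)e\ge0,\qquad u_y=k_y-1-2e=(m-1)+(d-m-2)e .
\]
By \eqref{two}, $u_y<0$. Hence $m=0$ or $m\ge d-1$. The real zero of $xq_2-yp_2$ was chosen arbitrarily, so this alternative holds for each of them.

Put $\psi(y)=f_d(1,y)$ and $G(y)=q_2(1,y)-y^2$. The roots of $G$ are the non-vertical zeros of $xq_2-yp_2$, and \eqref{top} becomes
\[
G\psi'=\bigl(k_x+(k_y-d)y\bigr)\psi .
\]
Since $k_x\ne0$ by \eqref{two}, we have $G\not\equiv0$ and $\psi$ is not constant. Every root of $\psi$ is a root of $G$.

If $G$ has non-real roots, then $\psi$ is a constant times $G^j$ for some integer $j\geq1$. This gives $k_x=jb_{11}$ and $u_x=(j-1)b_{11}$. So $k_xu_x\ge0$, contrary to \eqref{two}.

Otherwise every linear factor of $f_d$ is a real factor of $xq_2-yp_2$, and so has multiplicity at least $d-1$ in $f_d$. As $d\ge4$, the form $f_d$ is the $d$-th power of a real linear form, up to a constant. Choosing its direction as the vertical one from the start makes $\psi$ constant, which we have just excluded. This proves the theorem. \qed

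\end{document}
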